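# Dirac actions of arbitrary multiplicative Manin pairs over a Lie group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meinrenken classified the actions of Dirac Lie groups on Dirac manifolds with homogeneous base. He proposed two generalizations, to arbitrary multiplicative Dirac structures and to weakly Dirac multiplications, and left both unclassified. We classify all multiplicative Manin pairs over a Lie group $H$, and all their modules over spaces $H\times_K S$. For connected $H$ we also settle the weakly Dirac case. In this generality the double is no longer a Lie algebra: its Jacobi identity is twisted by a closed 4-form, which cannot always be removed.

## 1. Introduction

### 1.1. Previous results

A *CA-groupoid* over a Lie group $H$ is a VB-groupoid $\mathbb A\rightrightarrows\mathfrak g$ over $H\rightrightarrows \mathrm{pt}$, with a Courant algebroid structure for which multiplication is a Courant morphism. A *multiplicative Manin pair* $(\mathbb A,E)$ is a CA-groupoid with a Dirac structure that is a VB-subgroupoid $E\rightrightarrows\mathfrak e$.

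A *CA-module* over an $H$-manifold $M$ is a Courant algebroid $\mathbb P\to M$ with a VB-groupoid action of $\mathbb A$ that is a Courant morphism. We write $u:\mathbb P\to\mathfrak g$ for its moment map. A *Dirac module* $(\mathbb P,L)$ is a CA-module with a Dirac structure that is *$E$-stable*: $E\circ L\subseteq L$.

Two cases have been classified.

* **The case $\mathfrak e=\mathfrak g$.** These are the Dirac Lie groups, classified by Li-Bland–Meinrenken [LM] (see also [LS]). Their Dirac modules are the Dirac actions. Meinrenken [M, Theorem D] classified these over $H/K$, extending Drinfeld [D] and Robinson [Rob].
* **The case $\mathbb A=\mathbb TH$.** Here $E$ was classified by Ortiz [Or] and Jotz [J1]. Jotz also classified the Dirac modules with $\mathbb P=\mathbb T(H/K)$.

In [M, §2.3] Meinrenken proposes two common generalizations: (i) weak Dirac morphisms, and (ii) arbitrary multiplicative Manin pairs and their modules. He writes: "For both generalizations, no general classification results are in sight."

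There is related work on the infinitesimal objects [LB, J2], exact CA-groupoids [Al], CA-groupoids over unit groupoids [Ma], and LA-groups [An]. To my knowledge, (i) and (ii) have remained open.

### 1.2. New results

Let $\mathfrak d$ be a finite-dimensional vector space with a skew bracket, an element $\beta\in S^2\mathfrak d$ and a form $\phi\in\wedge^4\mathfrak d^*$. On $\wedge\mathfrak d^*$, let $d$ be the derivation with $d\alpha(x,y)=-\alpha([x,y])$, and let $\{\,,\}$ be the Poisson bracket with $\{\alpha,\alpha'\}=\beta(\alpha,\alpha')$.

**Definition.** A *twisted quadruple* $(\mathfrak d,\mathfrak g,\mathfrak h,\mathfrak c)_{\beta,\phi}$ consists of such data with
$$d\text{ a derivation of }\{\,,\},\qquad d^2=\{\phi,\cdot\},\qquad d\phi=0,\tag{1}$$
and subalgebras $\mathfrak g,\mathfrak h,\mathfrak c$ such that:

* $\mathfrak d=\mathfrak g\oplus\mathfrak h$ and $\mathfrak h\subseteq\mathfrak c$;
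* $\mathfrak h=\operatorname{Lie}H$ and $\phi(\mathfrak h,\mathfrak h,\mathfrak h,\cdot)=0$;
* $\mathfrak g$ and $\mathfrak c$ are $\beta$-coisotropic, and $\phi$ restricts to zero on both.

A *gauge transformation* replaces $(d,\phi)$ by $(d+\{\varpi,\cdot\},\ \phi+d\varpi+\frac12\{\varpi,\varpi\})$, where $\varpi\in\mathfrak h^*\otimes\wedge^2\mathfrak g^*$ restricts to zero on $\mathfrak c$.

**Theorem A.**

1. Multiplicative Manin pairs over any Lie group $H$ are classified by the finite-dimensional data of Proposition 2.3, Theorem 3.4 and Proposition 3.5. These include a Lie group extension $1\to N\to\widehat H\to H\to1$, where $N\subseteq\operatorname{Hom}(\mathfrak g,\mathfrak g^*)$, and a subgroup $\widehat H_E$ that maps onto $H$.
2. A linear splitting $\sigma:\mathfrak h\to\operatorname{Lie}\widehat H_E$ determines a twisted quadruple with $\mathfrak c=\mathfrak e\oplus\mathfrak h$, called the *double*. It also determines a representation of $\widehat H$ on $\mathfrak d$ and a cocycle $\psi:\widehat H\to\wedge^3\mathfrak d^*$.
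3. Let $H$ be connected and simply connected. The double gives a bijection from isomorphism classes of multiplicative Manin pairs over $H$ to twisted quadruples, modulo gauge transformations and isomorphisms that are the identity on $\mathfrak h$.

The main result is the next theorem. An *almost Courant algebroid* satisfies the Courant axioms except the Jacobi identity. It is encoded by a cubic Hamiltonian $\Theta$ (§1.3).

**Theorem B.** Let $(\mathbb A,E)$ be any multiplicative Manin pair over any Lie group $H$, and fix $\sigma$. Let $K\subseteq H$ be a closed subgroup with preimage $\widehat K\subseteq\widehat H$, and let $S$ be a $K$-manifold. The groupoid of Dirac modules over $H\times_KS$ is equivalent to the groupoid of the following data.

**(a)** An almost Courant algebroid $(\mathbb V,\Theta_{\mathbb V})$ over $S$ and a bundle map $f:\mathbb V\to\mathfrak d$ such that, for $\alpha,\alpha'\in\mathfrak d^*$,
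$$\langle f^*\alpha,f^*\alpha'\rangle=\beta(\alpha,\alpha'),\qquad\{\Theta_{\mathbb V},f^*\alpha\}=f^*d\alpha,\qquad\tfrac12\{\Theta_{\mathbb V},\Theta_{\mathbb V}\}=f^*\phi.\tag{2}$$

**(b)** An isometric action of $\widehat K$ on $\mathbb V$, covering the action on $S$, such that $f$ is equivariant, $k\Theta_{\mathbb V}=\Theta_{\mathbb V}+f^*\psi(k)$, and $b\in N$ acts as $1+u^*bu$. Here $u=\mathrm{pr}_{\mathfrak g}f$.

**(c)** An equivariant linear map $\rho:\mathfrak k\to\Gamma(\mathbb V)$ with isotropic image, such that $f\rho(\kappa)=\kappa$ and $[\![\rho(\kappa),\cdot]\!]$ is the infinitesimal action of $\sigma(\kappa)$.

**(d)** An involutive Lagrangian subbundle $U\subseteq\mathbb V$, invariant under $\widehat K\cap\widehat H_E$, with $\rho(\mathfrak k)\subseteq\Gamma(U)$ and $f(U)\subseteq\mathfrak c$.

The data (a)–(c) classify CA-modules.

For $S=\mathrm{pt}$ this is a finite-dimensional classification over $H/K$. Then $\mathbb V=\mathfrak n$ is a vector space with a skew bracket and an invariant metric. Condition (2) says that $f$ preserves brackets, sends the inverse metric to $\beta$, and satisfies
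$$\langle[[x,y],z]+\text{cyclic},\,w\rangle=\phi(fx,fy,fz,fw).$$
Meinrenken's Theorem D is the case $S=\mathrm{pt}$, $\mathfrak c=\mathfrak d$, in which necessarily $\phi=0$. In general $\mathfrak n$ is not a Lie algebra (§8).

For problem (i), define a *weak Dirac Lie group* to be a Dirac structure $(\mathbb A,E)$ over $H$ with Courant morphisms lifting the multiplication and the unit. We require the associativity and unit laws as identities of relations. We also require multiplication to be *weakly Dirac*: every element of $E_{hk}$ is related to some element of $E_h\times E_k$. Weak Dirac actions are defined in the same way. No Dirac condition is imposed on the unit, since that would exclude examples such as $E=TH$.

**Theorem C.** Let $H$ be connected. Weak Dirac Lie group structures $(\mathbb A,E)$ correspond bijectively to multiplicative Manin pairs $(\mathbb A,E')$, with $E'\rightrightarrows\mathfrak e$, together with a Lagrangian subalgebra $\mathfrak l\subseteq\mathbb A_e$ such that $t(\mathfrak l)\subseteq\mathfrak e$ and $\mathfrak l\circ E'_e=E'_e$. The weak Dirac actions of $(\mathbb A,E)$ are exactly the Dirac modules of $(\mathbb A,E')$, so Theorem B classifies them.

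Here $\mathbb A_e$ has the bracket that Theorem B assigns to the module $\mathbb A$ over $H/\{e\}$.

**Sources of ideas.** The group $\widehat H$ is a metric version of the fat groupoid of Gracia-Saz–Mehta [GM]; see Obster [Ob] for fat extensions. The principle that a CA-groupoid has a differential graded Poisson base comes from [Meh, LS, LB]. The identities (1) are those of a degree 3 QP-structure over a point [IU, Gr]. Courant algebroids twisted by 4-forms appear in [HS]. Pulling a module back to a space on which $H$ acts freely is the method of [M].

### 1.3. Conventions

We sum over repeated indices. Graded Poisson brackets have degree $-2$. Isomorphisms of bundles in the classifications cover the identity. We use the following standard facts; see [Roy, Se] for the first three.

**(R1)** A metrized bundle $V\to M$ has a graded Poisson algebra $\mathcal C(V)$. Here $\mathcal C^0=C^\infty(M)$, and $\mathcal C^1=\Gamma(V^*)\cong\Gamma(V)$ with $\{x,y\}=\langle x,y\rangle$. The space $\mathcal C^2$ consists of the infinitesimal automorphisms of $V$, acting by the bracket. Locally, $\mathcal C(V)$ is freely generated over $\mathcal C^0$ by a frame with constant Gram matrix and by the degree 2 momenta of coordinates on $M$. In particular, each $\mathcal C^k$ is the space of sections of a vector bundle.

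**(R2)** Almost Courant structures correspond to elements $\Theta\in\mathcal C^3(V)$, via $[\![x,y]\!]=\{\{\Theta,x\},y\}$ and $\mathsf a^*dF=\{\Theta,F\}$. Courant structures are those with $\{\Theta,\Theta\}=0$. Passing to $\overline V$ changes the signs of the Poisson bracket and of $\Theta$.

**(R3)** Let $\Lambda$ be a Lagrangian subbundle along a closed submanifold $Z$. Let $\mathcal I_\Lambda$ be the ideal generated by the functions vanishing on $Z$, the elements of $\Gamma(V^*)$ vanishing on $\Lambda$, and the infinitesimal automorphisms tangent to $\Lambda$. It is closed under the bracket. The quotient $\mathcal C(\Lambda)$ consists of the sections of a bundle of free graded commutative algebras over $Z$, with indecomposables $\Lambda^*$ in degree 1 and $TM|_Z/TZ$ in degree 2. We have $\Theta\in\mathcal I_\Lambda$ if and only if $\Lambda$ is involutive with anchor tangent to $Z$.

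**(R4)** Suppose a graded commutative algebra has odd elements $\xi_a$ and anticommuting odd derivations $\iota^a$ with $\iota^a\xi_b=\delta^a_b$. Then it equals $\wedge(\xi_a)\otimes\bigcap_a\ker\iota^a$.

## 2. The linear structure

A *metric groupoid* is a metrized VB-groupoid $\mathbb A\rightrightarrows\mathfrak g$ over $H$ whose multiplication has Lagrangian graph. A *metric module* is a metrized VB-module with $\langle x\circ y,x\circ y\rangle=\langle x,x\rangle+\langle y,y\rangle$. We regard $\mathbb A$ as a module over itself, with $u=t$.

The graph of multiplication has rank $2\operatorname{rk}\mathbb A-\dim\mathfrak g$, so $\operatorname{rk}\mathbb A=2\dim\mathfrak g$. It follows that the action graph of a metric module is Lagrangian. The signature of $\mathbb A_h$ is a bounded homomorphism $H\to\mathbb Z$, hence zero. Since $\xi\circ\xi=\xi$ for units, $\mathfrak g\subseteq\mathbb A_e$ is Lagrangian.

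For $x\in\ker s_h$ and $x'\in\ker t_h$, pairing $x=(x\circ0_{h^{-1}})\circ0_h$ with $x'=0_e\circ x'$ gives $\langle x,x'\rangle=0$. Thus $\ker s=(\ker t)^\perp=t^*\mathfrak g^*$.

In any metric module, pairing with $u(y)\circ y=y$ gives $t^*\alpha|_e\circ0_m=u^*\alpha|_m$. Applying $u$, we find that $uu^*$ is the constant $\gamma:=tt^*|_e\in S^2\mathfrak g$. So $\mathfrak q:=\mathbb A_e=\mathfrak g\oplus\mathfrak g^*$, with
$$s(\xi+\alpha)=\xi,\qquad t(\xi+\alpha)=\xi+\gamma\alpha,\qquad\langle\xi+\alpha,\xi+\alpha\rangle=2\alpha(\xi)+\gamma(\alpha,\alpha).$$

Define a Lie group
$$N=\{b:\mathfrak g\to\mathfrak g^*\mid b+b^*+b^*\gamma b=0\},\qquad b\cdot b'=b+b'+b\gamma b'.$$
It acts on $\mathfrak g$ by $1+\gamma b$. It acts isometrically by $1+u^*bu$ on any metrized bundle with a map $u$ to $\mathfrak g$ satisfying $uu^*=\gamma$. For $\gamma(\alpha,\alpha)\ne0$, the element $r_\alpha=-2\alpha\otimes\alpha/\gamma(\alpha,\alpha)\in N$ acts as the reflection in $u^*\alpha$.

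**Lemma 2.1.** Let $W\subseteq\mathfrak g^*$ be a complement to $\ker\gamma$. Then $N=N_u\rtimes O(W)$, where $N_u$ is contractible and $O(W)$ is generated by the $r_\alpha$ with $\alpha\in W$.

*Proof.* The action $1+b\gamma$ on $\mathfrak g^*/\ker\gamma\cong W$ maps $N\cap(W\otimes W)$ isomorphically onto $O(W)$, which is generated by reflections. The kernel of this action is $N_u=\{b\in N:\gamma b\gamma=0\}$. The map $b\mapsto b-\frac12b\gamma b$ identifies $N_u$ with the vector space of skew $\omega$ satisfying $\gamma\omega\gamma=0$. Its inverse is $\omega\mapsto\omega+\frac12\omega\gamma\omega$. ∎

**Lemma 2.2.** Let $V$ have signature $(n,n)$, and let $C\subseteq V$ have dimension $n$. Any isotropic $F$ with $F\cap C=F\cap C^\perp=0$ lies in a Lagrangian complement to $C$.

*Proof.* Passing to $F^\perp/F$ and the image of $C\cap F^\perp$, we may assume $F=0$. Put $R=C\cap C^\perp$, and write $C=C_1\oplus R$ and $C^\perp=C_2\oplus R$. The spaces $C_1,C_2$ are orthogonal, nondegenerate and of equal dimension. Their sum is isometric to $R^\perp/R$, so it has signature zero. Hence there is an anti-isometry $C_1\to C_2$. Take the sum of its graph and an isotropic complement to $R$ in $(C_1\oplus C_2)^\perp$. ∎

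A *fat extension* of $H$ consists of $(\mathfrak g,\gamma)$, a Lie group extension $1\to N\to\widehat H\xrightarrow{\pi}H\to1$, and a representation of $\widehat H$ on $\mathfrak g$. The representation must preserve $\gamma$ and extend that of $N$, and the induced action on $N\subseteq\mathfrak g^*\otimes\mathfrak g^*$ must be conjugation.

For a $\gamma$-coisotropic subspace $\mathfrak e\subseteq\mathfrak g$ with annihilator $\mathfrak e^\circ$, put $N_{\mathfrak e}=\{b\in N:b\mathfrak e\subseteq\mathfrak e^\circ\}$. This is the stabilizer of the Lagrangian subspace $\mathfrak e\oplus\mathfrak e^\circ\subseteq\mathfrak q$.

**Proposition 2.3.**

1. Metric groupoids over $H$ are equivalent to fat extensions.
2. A metric module is the same as a metrized bundle $\mathbb P$ with an isometric $\widehat H$-action $\bullet$, covering an $H$-action, and an equivariant bundle map $u:\mathbb P\to\mathfrak g$, such that $uu^*=\gamma$ and $b\in N$ acts as $1+u^*bu$.
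3. Lagrangian VB-subgroupoids $E$ over $H$ correspond to pairs $(\mathfrak e,\widehat H_E)$. Here $\mathfrak e$ is $\gamma$-coisotropic, and $\widehat H_E$ is a closed subgroup preserving $\mathfrak e$, with $\pi(\widehat H_E)=H$ and $\widehat H_E\cap N=N_{\mathfrak e}$. A Lagrangian subbundle $L\subseteq\mathbb P$ is $E$-stable if and only if it is $\widehat H_E$-invariant and $u(L)\subseteq\mathfrak e$.

*Proof.* Given $\mathbb A$, let $\widehat H$ be the set of Lagrangian complements to $\ker s$ in the fibres of $\mathbb A$. It is open in the bundle of Lagrangian Grassmannians, and it maps onto $H$ by Lemma 2.2.

Each $g\in\widehat H$ is the image of a linear section $\lambda_g:\mathfrak g\to\mathbb A_{\pi(g)}$ of $s$. It is also a complement to $\ker t$, so $g\xi:=t\lambda_g(\xi)$ defines an invertible map. Multiplication of bisections, $\lambda_{gg'}(\xi)=\lambda_g(g'\xi)\circ\lambda_{g'}(\xi)$, makes $\widehat H$ a Lie group. The kernel of $\pi$ is $N$, via $\lambda_b(\xi)=\xi+b\xi$.

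On a module, put $g\bullet y=\lambda_g(uy)\circ y$. This action has the properties in part 2. Taking $\mathbb P=\mathbb A$, where $u$ is onto, shows that $\widehat H$ is a fat extension. Moreover $\mathbb A=\widehat H\times_N\mathfrak q$, with $s[g,z]=s(z)$ and $t[g,z]=g\,t(z)$, and
$$[g,\xi+\alpha]\circ y=g\bullet(y+u^*\alpha)\qquad\text{when }u(y)=\xi.\tag{3}$$

Conversely, given a fat extension, use these formulas as definitions. The bundle $\mathbb A$, with $u=t$, has the properties in part 2. For any such bundle, (3) is well defined because $b\bullet(y+u^*\alpha)=y+u^*(\alpha+b(\xi+\gamma\alpha))$. It is compatible with the metrics because $uu^*=\gamma$. It is associative because $x\mapsto x\circ y$ commutes with $g\bullet$ and takes $x+t^*\alpha$ to $x\circ y+u^*\alpha$. The units are the $[e,\xi]$, and the inverse of $x=[g,\xi+\alpha]$ is $[g^{-1},t(x)-g\alpha]$. This proves parts 1 and 2.

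Given $E$, the space $E_e=\mathfrak e\oplus(E_e\cap\ker s)$ is Lagrangian. So it equals $\mathfrak e\oplus\mathfrak e^\circ$, and $\mathfrak e$ is coisotropic. Put $\widehat H_E=\{g:\lambda_g(\mathfrak e)\subseteq E\}$. This closed subgroup preserves $\mathfrak e$ and meets $N$ in $N_{\mathfrak e}$. To see that it maps onto $H$, apply Lemma 2.2 to a common complement $F\subseteq E_h$ of $E_h\cap\ker s$ and $E_h\cap\ker t$. Thus $E=\widehat H_E\bullet(\mathfrak e\oplus\mathfrak e^\circ)$.

For Lagrangian $L$, the conditions $u(L)\subseteq\mathfrak e$ and $u^*\mathfrak e^\circ\subseteq L$ are equivalent. The stability criterion therefore follows from (3). For any pair $(\mathfrak e,\widehat H_E)$, the same observation and the formula for inverses show that $\widehat H_E\bullet(\mathfrak e\oplus\mathfrak e^\circ)$ is a subgroupoid giving back that pair. ∎

## 3. Brackets

Fix a fat extension, and let $\widehat{\mathfrak h}=\operatorname{Lie}\widehat H$. Identify $\omega\in\wedge^2\mathfrak g^*$ with $b_\omega\in\operatorname{Lie}N$, where $b_\omega\xi=-\iota_\xi\omega$. In any metric module, $b_\omega$ acts as $\{u^*\omega,\cdot\}$. Put
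$$\mathcal O=(\wedge\mathfrak g^*\otimes S\widehat{\mathfrak h})/(\omega-b_\omega),\qquad\deg\mathfrak g^*=1,\quad\deg\widehat{\mathfrak h}=2.$$
This is a graded Poisson algebra, with $\{\alpha,\alpha'\}=\gamma(\alpha,\alpha')$ and with $\{p,\cdot\}$ the infinitesimal action of $p\in\widehat{\mathfrak h}$. As an algebra it is isomorphic to $\wedge\mathfrak g^*\otimes S\mathfrak h$.

Every metric module has an equivariant Poisson morphism $J:\mathcal O\to\mathcal C(\mathbb P)$. It sends $\alpha$ to $u^*\alpha$ and $p$ to its infinitesimal action on sections. For $\mathbb P=\mathbb A$, the composite $\mathcal O\to\mathcal C(\mathbb A)/\mathcal I_{\mathfrak g}$ is an isomorphism on indecomposables. By (R3), $J$ is then injective and
$$\mathcal C(\mathbb A)=J\mathcal O\oplus\mathcal I_{\mathfrak g}.$$
Let $\operatorname{res}:\mathcal C(\mathbb A)\to\mathcal O$ be the projection.

**Definition 3.1.** A *differential structure* $(Q,c)$ consists of the following.

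* A degree 1 derivation $Q$ of the product and bracket of $\mathcal O$, with $Q^2=0$. It defines a Poisson algebra $\mathcal O[\theta]$, with $\deg\theta=3$, $\{\theta,w\}=Qw$ and $\{\theta,\theta\}=0$.
* A smooth map $c:\widehat H\to\mathcal O^3$ such that $g\theta=\theta+c(g)$ extends the action on $\mathcal O$ to an action by Poisson automorphisms of $\mathcal O[\theta]$. We require that $p\in\widehat{\mathfrak h}$ acts as $\{p,\cdot\}$, and that
$$r_\alpha w=w-2\alpha\{\alpha,w\}/\gamma(\alpha,\alpha).\tag{4}$$

An element $\Theta\in\mathcal C^3(\mathbb P)$ is *compatible* with $(Q,c)$ if
$$\{\Theta,Jw\}=JQw,\qquad g\Theta=\Theta+Jc(g)\qquad(w\in\mathcal O,\ g\in\widehat H).\tag{5}$$

Formula (4), with $J\alpha$ in place of $\alpha$, always holds in $\mathcal C(\mathbb P)$. To see this, use a local frame with constant Gram matrix containing $u^*\alpha$. Also, $\{g\theta,g\theta\}=0$ means $2Qc(g)+\{c(g),c(g)\}=0$. Hence $\{\Theta,\Theta\}$ is $\widehat H$-invariant for every compatible $\Theta$.

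**Lemma 3.2.** Let $\mathbb P$ be a metric module over $H\times S$, where $H$ acts by left translation. Restriction to $\{e\}\times S$ is a bijection from compatible elements to cubic elements $\Theta_0$ along $\{e\}\times S$ satisfying
$$\{\Theta_0,J\alpha\}=JQ\alpha\qquad(\alpha\in\mathfrak g^*).\tag{6}$$

*Proof.* Condition (6) is pointwise, since $\{\cdot,J\alpha\}$ is $\mathcal C^0$-linear. Consider the affine action $g\star\Theta=g\Theta-Jc(g)$ on the bundle of cubic elements. It preserves (6), because $gQg^{-1}=Q+\{c(g),\cdot\}$. Its derivative along $p\in\widehat{\mathfrak h}$ is $JQp-\{\Theta,Jp\}$.

For $p\in\wedge^2\mathfrak g^*$, this derivative vanishes on solutions of (6), by the Leibniz rule. Reflections fix the solutions, by (4). By Lemma 2.1, all of $N$ fixes them.

A solution along $\{e\}\times S$ therefore extends uniquely to a $\star$-invariant solution on $H\times S$. Differentiating the invariance gives $\{\Theta,Jp\}=JQp$ for all $p$, so (5) holds. ∎

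**Proposition 3.3.** Let $\Theta_{\mathbb A}$ and $\Theta_{\mathbb P}$ be Courant structures on a metric groupoid and a metric module. If the action is a Courant morphism, then $J\operatorname{res}\Theta_{\mathbb A}=0$ and
$$\{\Theta_{\mathbb P},Jw\}=J\operatorname{res}\{\Theta_{\mathbb A},Jw\},\qquad g\Theta_{\mathbb P}-\Theta_{\mathbb P}=J\operatorname{res}(g\Theta_{\mathbb A}-\Theta_{\mathbb A}).$$
Conversely, if $\Theta_{\mathbb A}\in\mathcal I_{\mathfrak g}$ and both structures are compatible with the same $(Q,c)$, the action is a Courant morphism.

*Proof.* Let $\Lambda=\{(x\circ y,x,y)\}\subseteq\mathbb P\times\overline{\mathbb A}\times\overline{\mathbb P}$. Superscripts $(0),(1),(2)$ denote pullback from the three factors, and $j_0,j_1,j_2$ denote the induced maps to $\mathcal C(\Lambda)$. By (R3), the action is a Courant morphism if and only if
$$\Delta:=j_0\Theta_{\mathbb P}-j_1\Theta_{\mathbb A}-j_2\Theta_{\mathbb P}=0.$$

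The action of $\widehat H$ on the first two factors preserves $\Lambda$, and $u(x\circ y)=t(x)$. Hence $(Jw)^{(0)}-(Jw)^{(1)}\in\mathcal I_\Lambda$ for generators $w$, and so for all $w$. Thus $j_0J=j_1J$, and bracketing with this element induces a derivation $X_w$ of $\mathcal C(\Lambda)$. We have
$$\begin{aligned}g\Delta-\Delta&=j_0(g\Theta_{\mathbb P}-\Theta_{\mathbb P})-j_1(g\Theta_{\mathbb A}-\Theta_{\mathbb A}),\\X_w\Delta&=j_0\{Jw,\Theta_{\mathbb P}\}-j_1\{Jw,\Theta_{\mathbb A}\}.\end{aligned}\tag{7}$$

Regard $\mathfrak g$ as a subspace of $\mathbb A_e^*$, using the metric. Comparing indecomposables gives
$$\mathcal C(\Lambda)|_{h=e}=j_2\mathcal C(\mathbb P)\otimes\wedge\mathfrak g.$$
For $\alpha\in\mathfrak g^*$, the derivation $X_\alpha$ is contraction in the second factor. Let $\epsilon:\mathcal C(\Lambda)\to\mathcal C(\mathbb P)$ set $h=e$ and $\mathfrak g=0$. Then $\epsilon j_2=\mathrm{id}$, and $\ker\epsilon$ is generated by $j_1\mathcal I_{\mathfrak g}$.

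We claim that $\tau:=\epsilon j_0$ is the identity. This holds in degrees 0 and 1, because $u(y)\circ y=y$. Let $\mathcal K$ be the ideal generated by $\mathcal I_{\mathfrak g}^{(1)}$. The elements $F^{(0)}-(\tau F)^{(2)}$ lie in $\mathcal I_\Lambda+\mathcal K$ and normalize $\mathcal K$. Both ideals are closed under the bracket, so the bracket of two such elements lies in $\mathcal I_\Lambda+\mathcal K$. This says that $\tau$ is Poisson. An element of degree 2 is determined by its brackets with degrees 0 and 1, so the claim follows.

Consequently $\epsilon j_1=J\circ\operatorname{res}$. If $\Delta=0$, applying $\epsilon$ to $\Delta$ and to (7) gives the stated identities.

Under the converse hypotheses, $\Delta$ is invariant and is killed by $\epsilon$ and by every $X_\alpha$. It therefore vanishes at $h=e$, hence everywhere. ∎

**Theorem 3.4.** CA-groupoid structures on a metric groupoid correspond bijectively to differential structures $(Q,c)$. The CA-modules are the metric modules with a compatible Courant structure.

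*Proof.* Given a CA-groupoid, apply Proposition 3.3 with $\mathbb P=\mathbb A$. It shows that $\Theta_{\mathbb A}\in\mathcal I_{\mathfrak g}$ and that (5) holds for unique $Q,c$. The conditions in Definition 3.1 are identities in $\mathcal O$. They hold after applying the injective map $J$, so they hold.

Conversely, let $(Q,c)$ be given. Choose dual bases $\xi_a$ of $\mathfrak g$ and $\alpha^a$ of $\mathfrak g^*$. Put $\iota^a=\{J\alpha^a,\cdot\}$ on the fibre algebra $\mathcal C(\mathbb A)_e$. By (R4), this algebra is $\wedge\mathfrak g\otimes\mathcal Z$, and the image of $\mathcal I_{\mathfrak g}$ is $\wedge^{>0}\mathfrak g\otimes\mathcal Z$.

The elements $F^a=JQ\alpha^a$ satisfy $\iota^aF^b+\iota^bF^a=0$, since $Q\{\alpha^a,\alpha^b\}=0$. With $\mathsf n=\xi_a\iota^a$, this gives $\iota^b(\xi_aF^a)=(1+\mathsf n)F^b$. Hence $\Theta_0=\mathsf n^{-1}(\xi_aF^a)$ is the unique solution of (6) in $\wedge^{>0}\mathfrak g\otimes\mathcal Z$.

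By Lemma 3.2, there is a unique compatible $\Theta_{\mathbb A}\in\mathcal I_{\mathfrak g}$. The element $\{\Theta_{\mathbb A},\Theta_{\mathbb A}\}$ is invariant and lies in $\mathcal I_{\mathfrak g}$. It is killed by all $\iota^a$, because $Q^2=0$. So it vanishes. Proposition 3.3 now shows that $\mathbb A$ is a CA-groupoid, and gives the assertion about modules. ∎

Let $E$ be a Lagrangian VB-subgroupoid of a CA-groupoid. Let $I\subseteq\mathcal O$ be the ideal generated by $\mathfrak e^\circ$ and $\operatorname{Lie}\widehat H_E$, so that $\mathcal O/I=\wedge\mathfrak e^*$.

**Proposition 3.5.** The following are equivalent.

1. $E$ is a Dirac structure.
2. Some CA-module has an $E$-stable Dirac structure $L$ with $u(L_m)=\mathfrak e$ for some $m$.
3. $QI\subseteq I$ and $c(\widehat H_E)\subseteq I$.
4. $QI\subseteq I$ and $c(H')\subseteq I$ for some subgroup $H'\subseteq\widehat H_E$ that maps onto $H$.

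*Proof.* For any $E$-stable Lagrangian $L$, Proposition 2.3 gives $JI\subseteq\mathcal I_L$. The induced map $\wedge\mathfrak e^*\to\Gamma(\wedge L^*)$ is $u^*$.

For $1\Rightarrow2$, take $L=E$. Under condition 2 we have $I=J^{-1}\mathcal I_L$, so (5) gives condition 3. Clearly $3\Rightarrow4$.

Assume condition 4, and let $\Upsilon\in\Gamma(\wedge^3E^*)$ be the class of $\Theta_{\mathbb A}$. By (5), it is $H'$-invariant and is killed by contraction with $t^*\mathfrak e^\circ$. Its restriction to $\mathfrak e\subseteq E_e$ is zero, since $\Theta_{\mathbb A}\in\mathcal I_{\mathfrak g}$. Thus $\Upsilon_e=0$, and so $\Upsilon=0$. ∎

This proves Theorem A(1).

## 4. The double, and modules over $H\times S$

Fix $(\mathbb A,E)$ and $\sigma$. Let $e_i$ be a basis of $\mathfrak h$, with structure constants $C_{ij}^k$ and dual basis $\eta^i$. Put $p_i=\sigma(e_i)$. For $\alpha\in\mathfrak g^*$, write
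$$\begin{aligned}\{p_i,p_j\}&=C_{ij}^kp_k+R_{ij},&\{p_i,\alpha\}&=\nabla_i\alpha,\\Qp_i&=A_i^jp_j+\chi_i,&Q\alpha&=\delta\alpha-\beta(\eta^i,\alpha)p_i.\end{aligned}\tag{8}$$
These equations define the numbers $\beta(\eta^i,\alpha)$ and the elements $R_{ij},\nabla_i\alpha,A_i^j,\chi_i,\delta\alpha$ of $\wedge\mathfrak g^*$.

On $\mathfrak d=\mathfrak g\oplus\mathfrak h$, complete $\beta$ by $\beta|_{\mathfrak g^*}=\gamma$ and $\beta|_{\mathfrak h^*}=0$. Define
$$d\alpha=\delta\alpha+\eta^i\nabla_i\alpha,\qquad d\eta^k=-\tfrac12C_{ij}^k\eta^i\eta^j+\eta^iA_i^k,\qquad\phi=\tfrac12\eta^i\eta^jR_{ij}-\eta^i\chi_i.\tag{9}$$
We verify (1) in §6; it is not used before then. Write $\iota_i$ for contraction with $e_i$.

Consider the graded algebra $\mathcal W=\wedge\mathfrak h^*\otimes\mathcal O[\theta]$ and its element
$$\vartheta=\theta+\eta^ip_i.$$
For $\nu\in\mathfrak h^*$, let $\partial_\nu=\nu(e_i)\,\partial/\partial p_i$ on $\mathcal O$. Extend the action of $\widehat H$ to $\mathcal W$ by
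$$g\nu=\nu'-\partial_{\nu'}c(g),\qquad\nu'=\nu\circ\operatorname{Ad}_{\pi(g)}^{-1}.\tag{10}$$
This is an action, because $c$ is a cocycle and $g\partial_\nu g^{-1}=\partial_{\nu'}$. It preserves $\mathcal W^1=\mathfrak d^*$, which defines the representation on $\mathfrak d$.

Modulo $\wedge^3\mathfrak d^*$, we have $g\vartheta-\vartheta\equiv c(g)-(\partial_{\eta^i}c(g))p_i\equiv0$. So we obtain a cocycle
$$\psi(g):=g\vartheta-\vartheta\in\wedge^3\mathfrak d^*.$$

**Lemma 4.1.** Map $\mathcal W$, as an algebra, to a graded Poisson algebra in which the first line of (8) holds. Suppress this map from the notation. Then, for $\alpha\in\mathfrak g^*$,
$$\{\theta,\alpha\}-Q\alpha=(\{\vartheta,\alpha\}-d\alpha)-(\{\eta^i,\alpha\}-\beta(\eta^i,\alpha))p_i.\tag{11}$$
Suppose also that $\{p_i,\eta^k\}=\iota_id\eta^k$. Then $\{\theta,p_k\}=Qp_k$ is equivalent to $\{p_k,\vartheta\}=\iota_k\phi$. When these hold for all $k$,
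$$\tfrac12\{\theta,\theta\}=(\tfrac12\{\vartheta,\vartheta\}-\phi)-(\{\vartheta,\eta^k\}-d\eta^k)p_k+\tfrac12\{\eta^i,\eta^k\}p_ip_k.\tag{12}$$

*Proof.* Put $Y=\eta^ip_i$, so that $\theta=\vartheta-Y$. Equation (11) follows from $\{Y,\alpha\}=\eta^i\nabla_i\alpha+\{\eta^i,\alpha\}p_i$.

Using $\{p_i,\eta^k\}=A_i^k-C_{ij}^k\eta^j$, we compute
$$\{Y,\eta^k\}=\eta^iA_i^k-C_{ij}^k\eta^i\eta^j+\{\eta^i,\eta^k\}p_i,\qquad\{Y,p_k\}=\eta^iR_{ik}-A_k^lp_l.$$
The second formula gives the equivalence, since $\iota_k\phi=\eta^jR_{kj}-\chi_k$. The Leibniz rule then gives
$$\begin{aligned}\{Y,Y\}&=2(d\eta^k)p_k+\{\eta^i,\eta^k\}p_ip_k+\eta^i\eta^kR_{ik},\\\{\vartheta,Y\}&=\{\vartheta,\eta^k\}p_k+\eta^i\eta^kR_{ik}-\eta^k\chi_k.\end{aligned}$$
Substituting into $\frac12\{\vartheta,\vartheta\}-\{\vartheta,Y\}+\frac12\{Y,Y\}$ proves (12). ∎

Now let $\mathbb P$ be a metric module over $H\times S$ with a compatible $\Theta$. We do not assume $\{\Theta,\Theta\}=0$. Extend $J$ to an algebra map $\Phi:\mathcal W\to\mathcal C(\mathbb P)$ by
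$$\Phi(\theta)=\Theta,\qquad\Phi(\nu)=\mathsf a^*\langle\nu,dh\,h^{-1}\rangle.$$
On $C^\infty(H)$, the operator $v_i=\{Jp_i,\cdot\}$ is minus the right-invariant vector field of $e_i$. Thus
$$\{\Theta,F\}=-\Phi(\eta^i)\,v_iF\qquad(F\in C^\infty(H)).\tag{13}$$
This has three consequences.

* The element $\Phi(\vartheta)$ commutes with $C^\infty(H)$.
* Applying $g$ to (13), and using $\{Jw,F\}=J(\partial_{\eta^i}w)\,v_iF$, shows that the $\Phi(\nu)$ transform by (10). So $\Phi$ is $\widehat H$-equivariant.
* Applying $\{\Theta,\cdot\}$ to $\{p_i,F\}=v_iF$ gives, with $\Phi$ suppressed,
$$-\eta^jv_jv_iF=A_i^kv_kF-\{p_i,\eta^k\}v_kF-\eta^jv_iv_jF.$$
Hence $\{p_i,\eta^k\}=\iota_id\eta^k$, and (12) holds.

**Proposition 4.2.** Restriction to $\{e\}\times S$ is an equivalence between CA-modules over $H\times S$ and data (a). The $E$-stable Dirac structures correspond to the involutive Lagrangian subbundles $U\subseteq\mathbb V$ with $f(U)\subseteq\mathfrak c$.

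*Proof.* By Proposition 2.3, metric modules over $H\times S$ are equivalent to pairs $(\mathbb V,u)$ over $S$ with $uu^*=\gamma$, via $\mathbb P=\widehat H\times_N\mathbb V$.

Let $\mathcal C'\subseteq\mathcal C(\mathbb P)$ be the centralizer of $C^\infty(H)$. By (R1), $\mathcal C(\mathbb P)$ is the polynomial algebra $\mathcal C'[Jp_i]$, and restriction $\mathcal C'\to\mathcal C(\mathbb V)$ is a Poisson morphism. So a cubic element along $\{e\}\times S$ is uniquely of the form
$$\Theta_0=\Theta_{\mathbb V}-(f^*\eta^i)\,Jp_i,$$
where $\Theta_{\mathbb V}\in\mathcal C^3(\mathbb V)$ and $f:\mathbb V\to\mathfrak d$ has $\mathfrak g$-component $u$.

By (11), condition (6) is equivalent to the first two equations of (2) for $\alpha\in\mathfrak g^*$. When they hold, Lemma 3.2 gives a unique compatible extension $\Theta$. The elements $\Phi(\vartheta)$ and $\Phi(\eta^i)$ restrict to $\Theta_{\mathbb V}$ and $f^*\eta^i$.

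The invariant element $\{\Theta,\Theta\}$ vanishes if and only if it vanishes along $\{e\}\times S$. Comparing coefficients of the $p_i$ in (12), this is equivalent to the remaining equations of (2).

A Lagrangian $U$ with $u(U)\subseteq\mathfrak e$ is $N_{\mathfrak e}$-invariant. Such $U$ therefore correspond to $E$-stable Lagrangian subbundles $L=\widehat H_E\bullet U$. The class of $\Theta$ in $\Gamma(\wedge^3L^*)$ is $\widehat H_E$-invariant, by Proposition 3.5. Since $Jp_i\in\mathcal I_L$, it restricts to the class of $\Theta_{\mathbb V}$ in $\Gamma(\wedge^3U^*)$. So $L$ is involutive exactly when $U$ is. ∎

## 5. Proof of Theorem B

Let $q:\widetilde M=H\times S\to M=H\times_KS$ be the quotient by $k(h,z)=(hk^{-1},kz)$.

A *descent datum* on a CA-module $\widetilde{\mathbb P}\to\widetilde M$ consists of a lift of this $K$-action to CA-module automorphisms and a $K$-equivariant linear map $\tilde\rho:\mathfrak k\to\Gamma(\widetilde{\mathbb P})$. We require that:

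* the image of $\tilde\rho$ is isotropic;
* $[\![\tilde\rho(\kappa),\cdot]\!]$ is the infinitesimal action of $\kappa$;
* $u\tilde\rho(\kappa)=0$ and $0_h\circ\tilde\rho(\kappa)_m=\tilde\rho(\kappa)_{hm}$.

Given $u\tilde\rho(\kappa)=0$, the last equation says that $\tilde\rho(\kappa)$ is $\widehat H$-invariant.

**Lemma 5.1.** CA-modules over $M$ are equivalent to CA-modules over $\widetilde M$ with descent data. Under this equivalence, $E$-stable Dirac structures correspond to $K$-invariant $E$-stable Dirac structures containing $\tilde\rho(\mathfrak k)$.

*Proof.* First ignore the action of $\mathbb A$. We use pullback and reduction as in [M, §§1.8–1.9].

The pullback $q^!\mathbb P$ consists of classes $[y,v,\nu]$, where $y\in\mathbb P$, $v\in T\widetilde M$, $\nu\in T^*\widetilde M$ and $\mathsf a(y)=Tq(v)$. The relation is $[\mathsf a^*\nu_0,0,0]=[0,0,q^*\nu_0]$. Locally it is $\mathbb P\times\mathbb TK$. It is $K$-equivariant, with isotropic generators given by the vertical vector fields, and its reduction is $\mathbb P$.

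Conversely, let $D\subseteq\widetilde{\mathbb P}$ be spanned by isotropic generators, and let $\mathbb P=(D^\perp/D)/K$. Then $\tilde y\mapsto(y,v)=([\tilde y],\mathsf a\tilde y)$ identifies $D^\perp$ with $\mathbb P\times_{TM}T\widetilde M$. The map $[y,v,\nu]\mapsto\tilde y+\mathsf a^*\nu$ is an anchor-preserving isometry $q^!\mathbb P\cong\widetilde{\mathbb P}$. It preserves brackets of invariant sections of $D^\perp$. It also preserves brackets with sections $\mathsf a^*\nu$, since these are determined by the anchor. These sections span, so the map is a Courant isomorphism. Dirac structures correspond via $\widetilde L=\{[y,v,0]:y\in L\}$.

Now let $\mathbb P$ be a CA-module. The anchor of its action graph is tangent to the graph of the base action. Hence
$$\mathsf a(x\circ y)=\mathsf a(x)\cdot\mathsf a(y),\qquad\mathsf a^*\mu\circ\mathsf a^*\nu=\mathsf a^*(\mu\circ\nu).$$
Here $\mu\circ\nu$ is the action of the cotangent groupoid $T^*H\rightrightarrows\mathfrak h^*$. For given $h$ and $\nu$, exactly one $\mu\in T_h^*H$ is composable with $\nu$. These identities, for $\mathbb P$ and for $\mathbb A$, show that
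$$(x+\mathsf a^*\mu)\circ[y,v,\nu]=[x\circ y,\ \mathsf a(x)\cdot v,\ \mu\circ\nu]\tag{14}$$
is a well-defined VB-action on $q^!\mathbb P$, with moment map $u(y)+s(\mathsf a^*\mu)$. It commutes with $K$, and the generators satisfy the last condition of a descent datum.

Let $\Lambda\to Z$ and $\widetilde\Lambda\to\widetilde Z$ be the two action graphs. In the pullback along $q\times\mathrm{id}\times q$, the graph $\widetilde\Lambda$ consists of the classes $[w,v,\nu]$ with $w\in\Lambda$, $v\in T\widetilde Z$ and $\nu\in(T\widetilde Z)^\circ$.

Since $\widetilde Z\to Z$ is a submersion, $q\times\mathrm{id}\times q$ is locally a projection $B\times F\to B$ with $\widetilde Z=Z\times F'$. In such a chart,
$$\widetilde\Lambda=\Lambda\times\big(TF'\oplus(TF')^\circ\big).$$
So $\widetilde\Lambda$ is Dirac if and only if $\Lambda$ is.

Conversely, suppose a descent datum is given. Pairing with $0_h\circ\tilde\rho(\kappa)=\tilde\rho(\kappa)$ shows that the action preserves $D^\perp$. It descends to an action on $\mathbb P$ compatible with metrics and anchors. Writing elements as $\tilde y+\mathsf a^*\nu$ shows that the original action is (14). By the previous paragraph, $\mathbb P$ is a CA-module.

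Finally, (14) with $\mu=\nu=0$ shows that $L$ is $E$-stable exactly when $\widetilde L$ is. ∎

It remains to translate descent data through Proposition 4.2. Write $\widetilde{\mathbb P}=\widehat H\times_N\mathbb V$.

**The $K$-action.** An action by metric module automorphisms is an isometric action that commutes with $\widehat H$ and preserves $u$. It gives an action $k*y=k\bullet(\pi(k)y)$ of $\widehat K$ on $\mathbb V$, which extends the action of $N$ and makes $u$ equivariant. Conversely, such an action gives $\pi(k)[g,y]=[gk^{-1},k*y]$.

The element $\pi(k)\Theta$ is again compatible. Its map from $\mathcal W$ is $\pi(k)\circ\Phi$, because $dh\,h^{-1}$ is right-invariant. For $w\in\wedge\mathfrak d^*[\vartheta]$, equivariance of $\Phi$ gives
$$(\pi(k)\Phi(w))|_S=k*\big(\Phi(k^{-1}w)|_S\big).$$
By Proposition 4.2, $K$ therefore preserves $\Theta$ if and only if $w\mapsto\Phi(w)|_S$ is $\widehat K$-equivariant. This is condition (b).

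**The generators.** Invariant sections $\tilde\rho(\kappa)$ with $u\tilde\rho(\kappa)=0$ correspond to their restrictions $\rho(\kappa)\in\Gamma(\mathbb V)$ with $u\rho(\kappa)=0$. Equivariance and isotropy correspond as well.

Such a section Poisson commutes with $J\mathcal O$, so $\{\Theta,\tilde\rho(\kappa)\}$ is $\widehat H$-invariant. The infinitesimal action of $\kappa$ is invariant too. It suffices to compare the two along $S$, where they are respectively
$$\{\Theta_{\mathbb V},\rho(\kappa)\}-\eta^i(f\rho(\kappa))\,Jp_i\qquad\text{and}\qquad T_\kappa-\eta^i(\kappa)\,Jp_i.$$
Here $T_\kappa\in\mathcal C^2(\mathbb V)$ is the infinitesimal $*$-action of $\sigma(\kappa)$. Their equality gives exactly condition (c).

**The Dirac structure.** The subbundle $\widehat H_E\bullet U$ is $K$-invariant if and only if $U$ is invariant under $\widehat K\cap\widehat H_E$. It contains $\tilde\rho(\mathfrak k)$ if and only if $U$ contains $\rho(\mathfrak k)$. Together with Proposition 4.2, this is condition (d).

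All these constructions are natural for isomorphisms. Theorem B follows. ∎

## 6. Proof of Theorem A(2) and A(3)

Formulas (8) and (9) give a bijection between arbitrary coefficients $\gamma,R,\nabla,A,\chi,\delta,\beta(\eta^i,\cdot)$ and tensors $(\beta,d,\phi)$ satisfying the conditions on $\mathfrak g$ and $\mathfrak h$ in the definition of a twisted quadruple. No identities are imposed at this point.

By inspection, the conditions on $\mathfrak c=\mathfrak e\oplus\mathfrak h$ are equivalent to $\{I,I\}\subseteq I$ and $QI\subseteq I$, where $I=(\mathfrak e^\circ,p_i)$. They hold for a multiplicative Manin pair, by Propositions 2.3 and 3.5.

**The double satisfies (1).** Apply Theorem B to the module $\mathbb A$ over $H=H\times_HH$. The resulting $f$ is fibrewise onto, because $u$ is onto and $f\rho=\mathrm{id}_{\mathfrak h}$. So $f^*$ is injective on $\wedge\mathfrak d^*$, and (1) follows from (2) and the Jacobi identity in $\mathcal C(\mathbb V)$. This proves A(2).

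Replacing $p_i$ by $p_i+\omega_i$ replaces $\vartheta$ by $\vartheta+\eta^i\omega_i$. The same injectivity shows that changes of $\sigma$ induce exactly the gauge transformations.

**A twisted quadruple determines $(\mathcal O,Q)$.** By (1), $\mathcal B=\wedge\mathfrak d^*[\vartheta]$ is a graded Poisson algebra, with $\{\vartheta,\cdot\}=d$ on $\wedge\mathfrak d^*$ and $\{\vartheta,\vartheta\}=2\phi$. On $\wedge\mathfrak d^*$, put $\mathcal L_i=[d,\iota_i]$. Then
$$[\mathcal L_i,\iota_j]=C_{ij}^k\iota_k,\qquad[\mathcal L_i,d]=\{\iota_i\phi,\cdot\},\qquad\mathcal L_i\phi=d\iota_i\phi.$$
The last two identities say that $\mathcal L_i\vartheta:=\iota_i\phi$ extends $\mathcal L_i$ to a Poisson derivation of $\mathcal B$. Since $\iota_j\iota_i\phi=R_{ij}$, we have
$$[\mathcal L_i,\mathcal L_j]=C_{ij}^k\mathcal L_k+\{R_{ij},\cdot\}.$$
On $\wedge\mathfrak d^*$ this follows by expanding $[\mathcal L_i,[d,\iota_j]]$. On $\vartheta$, both sides equal $C_{ij}^k\iota_k\phi-dR_{ij}$. Finally, expanding $\iota_k\iota_j\iota_id\phi=0$ and using $\iota_k\iota_j\iota_i\phi=0$ gives
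$$\sum_{\text{cyclic}}\big(\mathcal L_iR_{jk}+C_{jk}^lR_{il}\big)=0.$$

These are precisely the Jacobi identities for $\mathcal W=\mathcal B[p_i]$, with $\{p_i,\cdot\}=\mathcal L_i$ on $\mathcal B$ and $\{p_i,p_j\}=C_{ij}^kp_k+R_{ij}$. The algebra $\mathcal O=\wedge\mathfrak g^*[p_i]$ is a Poisson subalgebra. By Lemma 4.1, $\theta=\vartheta-\eta^ip_i$ satisfies $\{\theta,\cdot\}|_{\mathcal O}=Q$ and $\{\theta,\theta\}=0$. Thus $Q$ is a Poisson derivation with $Q^2=0$.

**Integration.** Let $H$ be connected and simply connected.

First, $N$ acts on $\mathcal O[\theta]$ as Definition 3.1 requires. Indeed, (R4) gives $\mathcal O[\theta]=\wedge W\otimes\mathcal Z$, where $\mathcal Z$ is the centralizer of $W$. The group $O(W)$ acts on the first factor, and its reflections act by (4). The bracket action of $\operatorname{Lie}N_u$ integrates, because $N_u$ is contractible. These actions combine to an action of $N_u\rtimes O(W)$.

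Let $\widetilde H$ be the connected, simply connected group with Lie algebra $\mathcal O^2$. It acts on $\mathcal O[\theta]$, hence on $\mathfrak g$ and on $N$. Since $\pi_1H=\pi_2H=0$, the kernel $\widetilde N$ of $\widetilde H\to H$ is connected and simply connected. So the identity of $\wedge^2\mathfrak g^*$ integrates to a homomorphism $j:\widetilde N\to N$. The group
$$\widehat H=(N\rtimes\widetilde H)/\{(j(n)^{-1},n):n\in\widetilde N\}$$
is a fat extension, and its action on $\mathcal O[\theta]$ defines $c$. The pair $(\widehat H,c)$ is unique: any other integration is a quotient of $N\rtimes\widetilde H$ by the same subgroup, and the actions of both factors are prescribed.

Let $H'\subseteq\widehat H$ be the connected subgroup whose Lie algebra is $I\cap\mathcal O^2$. It preserves $\mathfrak e$ and maps onto $H$. Since $\pi_1H=0$, it meets $N$ in the identity component of $N_{\mathfrak e}$. Hence $\widehat H_E=N_{\mathfrak e}H'$ is a principal $N_{\mathfrak e}$-subbundle of $\widehat H\to H$, and in particular is closed. It is the unique subgroup as in Proposition 2.3(3) with this Lie algebra.

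Since $\{I,I\}\subseteq I$ and $QI\subseteq I$, the group $H'$ preserves $\theta+(I\cap\mathcal O^3)$. So condition 4 of Proposition 3.5 holds.

Thus every twisted quadruple is the double of a triple $(\mathbb A,E,\sigma)$, unique up to isomorphism. Forgetting $\sigma$ proves A(3). ∎

## 7. Proof of Theorem C

**Step 1: $\mathbb A$ is a CA-groupoid, and its actions are CA-modules.** The beginning of this step follows the proof of [M, Theorem A].

Let $\mathfrak g\subseteq\mathbb A_e$ be the Lagrangian subspace defining the unit. Consider an action on $\mathbb P$, possibly $\mathbb P=\mathbb A$. For each $y$ there is $\xi\in\mathfrak g$ with $(\xi,y)\sim y$. If $\xi'$ is another such element, associativity gives $(\xi,\xi')\sim w$ for some $w$. The two unit laws give $\xi=w=\xi'$.

This defines $u$, and likewise $t$ and $s$. These are smooth bundle maps, since their graphs are constant rank intersections of subbundles. Associativity and the unit laws show that $(x,y)\sim y'$ implies $s(x)=u(y)$ and $u(y')=t(x)$. For $\mathbb P=\mathbb A$, it also implies $s(y')=s(y)$.

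Let $H_1=\{h:\mathfrak g\subseteq\mathbb A_h\circ\mathbb A_{h^{-1}}\}$. For $h\in H_1$, factoring $u(y)$ and using associativity gives $\mathbb A_h\circ\mathbb P_m=\mathbb P_{hm}$. So for $h,k\in H_1$,
$$\mathbb A_{hk}\circ\mathbb A_{(hk)^{-1}}\supseteq\mathbb A_h\circ(\mathbb A_k\circ\mathbb A_{k^{-1}h^{-1}})=\mathbb A_e.$$
Thus $H_1$ is closed under products. It contains a neighbourhood of $e$, because surjectivity of the projection from the multiplication graph to $\mathbb A_e$ is an open condition. Since $H$ is connected, $H_1=H$.

A surjective Lagrangian relation is single-valued. The map $s$ is fibrewise onto, so a dimension count shows that $x\circ y$ is defined exactly when $s(x)=u(y)$.

An element $z\in\mathbb A_e$ has inverse $s(z)+t(z)-z$. For $x\in\mathbb A_h$, choose $x'\in\mathbb A_{h^{-1}}$ with $s(x')=t(x)$; locally this can be done smoothly. Then $(x'\circ x)^{-1}\circ x'$ is a left inverse of $x$. Hence $\mathbb A$ is a VB-groupoid.

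**Step 2: replacing $E$ by a subgroupoid.** Compositions of Lagrangian subspaces are Lagrangian. So the weak Dirac conditions say that $E_h\circ E_k=E_{hk}$ and $E_h\circ L_m=L_{hm}$.

It follows that $\mathfrak e:=t(E_h)$ and $s(E_h)$ are independent of $h$. We have $t^*\mathfrak e^\circ\subseteq E$. So $E_h\circ E_h^{-1}$ contains $\Pi:=\mathfrak e\oplus\mathfrak e^\circ$, and hence equals it. Define
$$E'_h=E_h\circ\Pi=E_{hk}\circ E_k^{-1}\qquad(k\in H\text{ arbitrary}).$$
This is a smooth Lagrangian subbundle: it is the constant rank image of the vector bundle $\{(x,x')\in E_h\times E_e:s(x)=s(x')\}$.

Since $\Pi\circ E_k=E_k$, we obtain
$$E'_e=\Pi,\qquad E'_h\circ E'_k=E'_{hk},\qquad(E'_h)^{-1}=E'_{h^{-1}},\qquad E'_h\circ E_k=E_{hk}.$$
So $E'$ is a subgroupoid, and $E$ is an $E'$-stable Dirac structure with $t(E_h)=\mathfrak e$. By Proposition 3.5, $E'$ is Dirac. By Proposition 4.2, $E$ is determined by the Lagrangian subalgebra $\mathfrak l=E_e$, and $\mathfrak l\circ\Pi=\Pi$.

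Conversely, let $(E',\mathfrak l)$ be given, and put $\Pi=E'_e$. Proposition 4.2 gives a Dirac structure $E_h=E'_h\circ\mathfrak l$. We have $\mathfrak l\circ E'_k=\mathfrak l\circ\Pi\circ E'_k=E'_k$. Therefore $E_h\circ E_k=E_{hk}$ and $E_h\circ\Pi=E'_h$, and also $t(E_h)=\mathfrak e$. The two constructions are inverse.

Finally, each of the conditions $E\circ L=L$ and $E'\circ L=L$ implies $u(L)\subseteq\mathfrak e$. This gives $\Pi\circ L=L$, and so $E_h\circ L_m=E'_h\circ L_m$. The two conditions are therefore equivalent. ∎

Connectedness of $H$ was used only in Step 1.

## 8. Special cases and examples

**Dirac Lie groups.** Suppose $\mathfrak e=\mathfrak g$. Then $\widehat H_E\cong H$, $\widehat H=N\rtimes H$ and $\mathfrak c=\mathfrak d$. So $\phi=0$ and $\mathfrak d$ is a Lie algebra. Also $\psi|_H=0$, since $c(H)\subseteq I=(p_i)$.

The data of Theorem B become $K$-equivariant Dirac manifolds $(S,\mathbb V,U)$ with generators in $U$, together with an equivariant map $f$ that is compatible with brackets, is the inclusion on $\mathfrak k$, and takes the inverse metric to $\beta$. For $S=\mathrm{pt}$ this is [M, Theorem D].

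For $K=H$ and $S=M$, the pair $(\mathbb V,U)$ is the Lu–Dirac structure of [M, Theorems B and C]. We obtain the converse of those theorems: every such structure comes from a unique Dirac action.

**The standard Courant algebroid.** Let $\mathbb A=\mathbb TH$ and $\mathbb P=\mathbb T(H/K)$. Then $f:\mathfrak n=\mathfrak h\oplus\mathfrak h^*\to\mathfrak d$ is an isomorphism. The $E$-stable Dirac structures correspond to the $(\widehat K\cap\widehat H_E)$-invariant Lagrangian subalgebras $U$ with $\mathfrak k+\mathfrak c^\perp\subseteq U\subseteq\mathfrak c$. Since $\phi|_{\mathfrak c}=0$, the quotient $\mathfrak c/\mathfrak c^\perp$ is a metrized Lie algebra. This is the situation studied in [J1].

**The 4-form cannot be removed.** Let $H=\mathbb R^2$, and let $\mathfrak d=\mathbb R^4$ be abelian, with $\mathfrak h^*=\langle\eta^1,\eta^2\rangle$ and $\mathfrak g^*=\langle\alpha^1,\alpha^2\rangle$. Put
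$$\beta=0,\qquad\phi=\eta^1\eta^2\alpha^1\alpha^2,\qquad\mathfrak c=\ker\alpha^2.$$
Theorem A(3) gives a multiplicative Manin pair, for which $\widehat H$ is the Heisenberg group. This extension does not split, so $\mathbb A$ underlies no Dirac Lie group. It is not $\mathbb TH$ either, since $\beta$ is degenerate.

Let $\mathfrak n=\mathfrak d\oplus\mathfrak d^*\oplus\langle z,z'\rangle$, with the natural pairing on $\mathfrak d\oplus\mathfrak d^*$ and with $z,z'$ isotropic and $\langle z,z'\rangle=1$. Let $f$ be the projection to $\mathfrak d$, and put
$$\Theta_{\mathfrak n}=z\,\eta^1\eta^2+z'\alpha^1\alpha^2,\qquad U=\mathfrak c\oplus\mathbb R\alpha^2\oplus\mathbb Rz.$$
These data satisfy (2) and define a Dirac module over $H$. Here $\frac12\{\Theta_{\mathfrak n},\Theta_{\mathfrak n}\}=f^*\phi\ne0$, and gauge transformations leave $\phi$ unchanged. So $\mathfrak n$ is not a Lie algebra for any choice of $\sigma$.
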